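# Noise-Induced Coulomb Motion Beyond the $1/\sqrt2$ Signal-to-Noise Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fluctuations of one trapped charge push on a neighbour through the nonlinear part of the Coulomb force. With the harmonic part of the force cancelled, the signal-to-noise ratio (SNR) of the resulting momentum was recently found to saturate at $1/\sqrt2$, both classically and quantum mechanically. We show that neither the saturation nor the cancellation is necessary. When the neighbour oscillates slowly, its momentum records the energy of the fluctuating particle, up to an error that we bound uniformly in the masses. For an isolated particle with Gaussian noise, the sharp limit on the SNR is then $1$ classically and $(1-\mathcal P^2)^{-1/2}$ for a quantum state of purity $\mathcal P$. The SNR can be made arbitrarily large in both regimes, classically by letting a thermal bath refresh the noise and quantum mechanically by using the ground state.

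## I. Introduction

Trapped charges are usually treated as linearly coupled oscillators [1]. Their interaction also has an anharmonic part, which is used in ion crystals for phonon counting and mode coupling [2,3]. A nonlinear force can moreover turn noise into directed motion, as studied for a single particle in a cubic potential [4].

Ornigotti, Moore and Filip [5] carried this effect over to two charges. After compensating the harmonic part of the Coulomb force, they found that position noise in one particle, the *source*, gives a mean momentum to the other, the *probe*. Their simulations and short-time approximations give a maximum SNR of $1/\sqrt2$, for thermal noise and quantum uncertainty alike. The displacement therefore stays smaller than its own spread, and the limit does not distinguish the two regimes. We know of no later work that exceeds this value for the effect.

Here we remove the limit in both regimes. We keep all orders of the Coulomb force and the full back-action, make no rotating wave approximation, and treat the compensated and uncompensated interactions together. For a cold, slow probe, $1/\sqrt2$ turns out to be the *smallest* SNR that an isolated Gaussian source can produce. An SNR at least of order $d/\sigma$ is attainable, where $d$ is the distance between the particles and $\sigma\ll d$ is the size of the fluctuations.

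The mechanism has a long history. A fast oscillator presses on a slow coordinate in proportion to its energy, which is Rayleigh's pressure of vibrations [6]. This underlies photon-number measurement by radiation pressure [7] and, closest to our setting, the single-ion heat engine and thermal probe, where a tapered trap supplies the nonlinearity [8]. Our methods belong to Born–Oppenheimer theory [9] and stochastic averaging [10]. What we add are the SNR laws for the Coulomb problem, their optima, and error bounds strong enough to resolve a variance much smaller than the squared signal. We first state and discuss the results, and then prove them in the Supplementary Material (SM).

## II. Results

### A. Nonlinear Motion From the Full Coulomb Force

As in Ref. [5], two like charges move along the line joining them. Let $z_1,z_2$ be their displacements from rest positions a distance $d$ apart, and let $\kappa=q_1q_2/4\pi\epsilon_0$. The Hamiltonian is

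$$
H=\sum_{i=1,2}\Big(\frac{p_i^2}{2m_i}+\frac{k_iz_i^2}{2}\Big)+\frac{\kappa}{d}\,w\Big(\frac{z_1-z_2}{d}\Big),\qquad
w(\rho)=\frac1{1-\rho}-1-\rho-(1-\chi)\rho^2 . \tag{1}
$$

The value $\chi=1$ gives the bare Coulomb interaction, for which the term $-\rho$ only reflects the choice of origin. The value $\chi=0$ gives the compensated interaction of Ref. [5], with leading term $\kappa(z_1-z_2)^3/d^4$.

We use the exact Coulomb law at all separations of at least $d/2$. For $\rho>1/2$ we replace $1/(1-\rho)$ by any fixed smooth convex continuation whose derivatives of order two and higher are bounded. This choice affects only the constants in the error bounds.

With the Coulomb stiffness $k_c=2\kappa/d^3$, define the source and probe frequencies $\omega$ and $\Omega$ by

$$
k=k_1+\chi k_c=m_1\omega^2,\qquad b=k_1/k,\qquad K=k_2+\chi bk_c=m_2\Omega^2 . \tag{2}
$$

The particles start in a product of zero-mean Gaussian states. The probe is in a thermal or ground state of frequency $\Omega$, with position spread $\sigma_2$. The state of the source is otherwise arbitrary. Its initial energy $E$ defines a noise amplitude $\sigma$ and a force $F$:

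$$
E=\frac{p_1(0)^2}{2m_1}+\frac{kz_1(0)^2}{2},\qquad \sigma^2=\frac{\langle E\rangle}{k},\qquad F=\frac{3\kappa b\sigma^2}{d^4}. \tag{3}
$$

The small parameters are

$$
\varepsilon=\frac\sigma d,\qquad \nu=\frac\Omega\omega,\qquad s=\frac{\sigma_2}{\sigma},\qquad \delta=\varepsilon+\nu+s+\chi\frac{\nu}{\varepsilon}. \tag{4}
$$

Fix any $B\ge2$. We assume $k_c\le B\min(k_1,K)$, and also $k_c\le k_1/4$ if $\chi=0$. The constants $C$ below depend only on $B$ and $w$, and not on the masses, frequencies, temperatures or $\hbar$.

**Result 1.** *Let the evolution under Eq. (1) be classical or quantum, and let $\delta\le1$. For $0\le\theta=\Omega t\le2\pi$,*

$$
p_2(t)=p_2(0)\cos\theta-m_2\Omega z_2(0)\sin\theta+\frac F\Omega\Big[\frac{E}{\langle E\rangle}\sin\theta+R\Big],\qquad \langle R^2\rangle^{1/2}\le C\delta . \tag{5}
$$

This is an identity between random variables, or between Heisenberg operators, so it controls the variance as well as the mean (SM Notes 1–3).

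Compensation is unnecessary because the linear coupling oscillates and delivers an impulse of order $k_c\sigma/\omega$. The nonlinear force keeps its sign and delivers $k_c\sigma^2/d\Omega$. Their ratio is the term $\nu/\varepsilon$ in Eq. (4).

We evaluate $\mathrm{SNR}=\langle p_2\rangle/\Delta p_2$ at the quarter period $t_*=\pi/2\Omega$, where the signal peaks at $F/\Omega$. For sufficiently small $\delta$, Eq. (5) and the triangle inequality give

$$
\big|\mathrm{SNR}^{-1}-\eta\big|\le C\delta(1+\eta), \tag{6}
$$

where

$$
\eta^2=\frac{\operatorname{Var}E}{\langle E\rangle^2}+\Big(\frac{K\sigma_2}{F}\Big)^2
=2-(1+\mathcal P^2)\lambda+\Big(\frac{K\sigma_2}{F}\Big)^2 . \tag{7}
$$

The second form is derived in SM Note 5. In terms of the covariance matrix $\Sigma$ of $(z_1,p_1)$,

$$
\lambda=\frac{\omega^2\det\Sigma}{\langle E\rangle^2}\in[0,1],\qquad \mathcal P=\frac{\hbar}{2\sqrt{\det\Sigma}} . \tag{8}
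$$

The parameter $\lambda$ measures how evenly the two quadratures share the noise. It equals one exactly for thermal states, including the ground state. The purity $\mathcal P$ is set to zero in classical mechanics.

#### 1. Classical Noise-Induced Momentum Beyond $1/\sqrt2$

The last term of Eq. (7) falls as $\sigma^{-4}$, so more source noise improves the SNR, as found in Ref. [5]. Once that term is negligible, an isolated classical source obeys

$$
\frac1{\sqrt2}\le\mathrm{SNR}=\frac1{\sqrt{2-\lambda}}\le1 \tag{9}
$$

up to $O(\delta)$. The analytic formulas of Ref. [5] take $z_1(t)$ proportional to $z_1(0)$. Only one quadrature then contributes, which corresponds to $\lambda=0$. A thermal source that completes many oscillations reaches the opposite end of the interval.

An isolated source cannot do better, because its energy is drawn once and then kept. A bath redraws it many times during the push. We therefore add the Langevin forces $-\Gamma_ip_i+\sqrt{2m_i\Gamma_ik_BT_i}\,\xi_i$, with independent unit white noises $\xi_i$. The source starts in a thermal state with $k\sigma^2=k_BT_1$. Define

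$$
\gamma=\frac{\Gamma_1}{\omega},\qquad \sigma_h^2=\frac{\Gamma_2k_BT_2}{K\Omega},\qquad \ell^2=1+\frac{4\chi}{9b^2\varepsilon^2},\qquad \delta'=\delta+\frac{\sigma_h}{\sigma}+\frac\nu\gamma . \tag{10}
$$

**Result 2.** *Let $0<\gamma\le B$ and $\Gamma_2/\Omega\le F/K\sigma$. For sufficiently small $\delta'$, the mean momentum is $\langle p_2(t_*)\rangle=(F/\Omega)[1+O(\delta')]$. Equation (6) holds with $\delta'$ in place of $\delta$ and with*

$$
\eta^2=\frac{\pi\nu}{2}\Big(\frac1\gamma+\ell^2\gamma\Big)+\frac{K^2}{F^2}\Big(\sigma_2^2+\frac\pi2\sigma_h^2\Big). \tag{11}
$$

The proof is in SM Note 4. Weak damping refreshes the energy too rarely. Strong damping slows the source and, without compensation, passes Brownian force noise to the probe. Equation (11) is minimised at $\Gamma_1=\omega/\ell$, where a cold probe has

$$
\eta^{-1}=\sqrt{\frac{\omega}{\pi\ell\,\Omega}} . \tag{12}
$$

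There is therefore no universal ceiling. Fix the stiffness ratios and take $\gamma=1/\ell$, $\nu=\varepsilon^3$ and $\sigma_2,\sigma_h\le\varepsilon^2\sigma$. Then $\eta$ and $\delta'$ are both $O(\varepsilon)$, and Result 2 proves

$$
\mathrm{SNR}\ge \text{const}\times d/\sigma\;\longrightarrow\;\infty\qquad(\varepsilon\to0), \tag{13}
$$

with or without compensation.

To illustrate the leading-order formulas, take the compensated, frequency-tuned pair of Ref. [5], reading its frequencies as angular ones. It has $m_i=8\times10^{-17}$ kg, $\kappa=2.3\times10^{-24}$ N m², $d=3$ µm, $\Omega=5\times10^4$ s⁻¹ and $\omega=50\Omega$. A probe at 10 mK and $\sigma=100$ nm give $K\sigma_2/F\approx0.2$, and probe heating is negligible at the damping used there.

| Source noise | SNR, $\eta^{-1}$ |
|---|---|
| One quadrature, as in Ref. [5] | 0.70 |
| Thermal, isolated | 0.98 |
| Thermal, refreshed at $\Gamma_1=\omega$ | 3.1 |

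This noise level corresponds to $T_1\approx4\times10^5$ K, so it calls for an effective bath of random electric forces [11].

For the bare force, take the co-trapped calcium ion and nanoparticle analysed in Ref. [12]. They have $m_2=10^{-18}$ kg, $q_2=30e$, $d=17.6$ µm, $\omega/2\pi=1.2$ MHz and $\Omega/2\pi=1$ kHz. Choose $\sigma=1$ µm ($T_1\approx0.3$ K), $\sigma_2=0.1$ nm and $\Gamma_1=\omega/34$. Neglecting probe heating, Eq. (11) gives $\eta^{-1}\approx3.3$.

#### 2. Quantum Uncertainty-Induced Momentum Beyond the Classical Limit

A quantum source needs no bath. For a cold probe, Eq. (7) gives

$$
\frac1{\sqrt2}<\eta^{-1}\le\frac1{\sqrt{1-\mathcal P^2}} . \tag{14}
$$

Thermal states attain the upper bound. Their purity is $\tanh(\hbar\omega/2k_BT_1)$, so

$$
\eta^{-1}=\cosh\frac{\hbar\omega}{2k_BT_1}. \tag{15}
$$

This equals the classical limit at high temperature and diverges at zero temperature. The ground state has an uncertain position but a definite energy, so it exerts a force whose time average is free of noise at leading order.

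The upper bounds in Eqs. (9) and (14) also cover modulated traps. They hold whenever the impulse is a weighted time integral of $z_1^2$ along an undriven linear evolution, which is the approximation used in Ref. [5] (SM Note 5).

We next optimise over the source state at finite probe noise. Let $F_0$ be the force for the ground state, where $\sigma^2=\sigma_0^2=\hbar/2m_1\omega$, and set $\mathrm{SNR}_0=F_0/K\sigma_2$. Since $\lambda\mathcal P^2=(\hbar\omega/2\langle E\rangle)^2$, Eq. (7) becomes

$$
\eta^2=2-\lambda+\big(\mathrm{SNR}_0^{-2}-1\big)\Big(\frac{\hbar\omega}{2\langle E\rangle}\Big)^2 . \tag{16}
$$

Strong squeezing sends $\lambda\to0$ and $\langle E\rangle\to\infty$, so $\eta^{-1}\to1/\sqrt2$. This accounts for the saturation under uncertainty amplification in Ref. [5]. At any given mean energy, a thermal state does better than a squeezed one. Over all zero-mean Gaussian states,

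$$
\sup\eta^{-1}=\max(1,\mathrm{SNR}_0). \tag{17}
$$

With both particles in their ground states,

$$
\mathrm{SNR}_0=\frac{3bk_c}{2K}\,\frac{\sigma_0}{d}\,\sqrt{\frac{m_2\Omega}{m_1\omega}} . \tag{18}
$$

Exceeding one thus requires a light source and a heavy probe, the reverse of the mass tuning in Ref. [5]. At fixed stiffness ratios $s^2=\nu k/K$. Choosing the mass ratio so that $\nu=\varepsilon^4$ makes $\eta$ and $\delta$ both $O(\varepsilon)$. Equation (13) therefore also holds for two ground states, with no squeezing, bath or compensation.

For example, take an electron 30 µm from a particle of mass $8\times10^{-17}$ kg and charge $-100e$, with $\chi=1$ and $k_1=2k_2=k_c$. Then $\omega/2\pi\approx310$ MHz, $\Omega/2\pi\approx23$ Hz, $\delta\approx6\times10^{-3}$ and $\mathrm{SNR}_0\approx11$. Ground-state preparation at such a low frequency would be very demanding.

A classical ensemble with the same initial Wigner function and the same Hamiltonian has the same mean momentum to leading order, but its SNR is at most $1+O(\delta)$. For an isolated zero-mean Gaussian source, an SNR above this value therefore distinguishes quantum from classical dynamics.

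## III. Conclusion

The value $1/\sqrt2$ is the SNR of one squared Gaussian variable and does not limit noise-induced Coulomb motion. A slow probe senses both quadratures of the source, which raises the classical value to one. A thermal bath or the quantum ground state then allows an arbitrarily large SNR. The same separation of time scales makes the compensating force unnecessary.

The results have a definite scope. The constants $C$ have not been evaluated, so the numerical examples are leading-order values without certified error bars. The quantum result excludes decoherence. As in Ref. [5], the motion is one-dimensional and the probe starts at the point where the force would vanish without fluctuations. Transverse motion and quantum heating are the natural next effects to include.

## Data and Code Availability

This work is analytical. All numbers are evaluations of the stated formulas.

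## Supplementary Material

### Note 1: Scaled Equations of Motion

Dots denote derivatives with respect to $\tau=\omega t$, so $\theta=\nu\tau$. Set

$$
x=\frac{z_1}\sigma,\quad p=\frac{p_1}{m_1\omega\sigma},\quad y=\frac{z_2}\sigma,\quad Y=\frac{p_2}{m_2\Omega\sigma},\quad u=x-(1-b)y,\quad r=x-y=u-by .
$$

Let $a_1=k_c/k$ and $a_2=k_c/K$. Both are at most $B$, and $b=1-\chi a_1\ge1/(1+B)$. The signal in these units is $g=F/K\sigma=\tfrac32a_2b\varepsilon$. Define

$$
\Phi(r)=\frac{w(\varepsilon r)}{2\varepsilon^2},\qquad f(r)=\Phi'(r)-\chi r,\qquad h=\tfrac12p^2+\tfrac12bx^2+a_1\Phi(r).
$$

Convexity gives $\Phi''\ge\chi-1$. Taylor's theorem gives, for all real $r$,

$$
|\Phi'|\le C|r|,\quad |\Phi-\tfrac12\chi r^2|\le C\varepsilon|r|^3,\quad |f|\le C\varepsilon r^2,\quad |f-\tfrac32\varepsilon r^2|\le C\varepsilon^2|r|^3 . \tag{S1}
$$

With $s_h=\sigma_h/\sigma$ and unit white noises in $\tau$, the exact Itô equations are

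$$
\begin{aligned}
\dot x&=p, & \dot p&=-u-a_1f-\gamma p+\sqrt{2\gamma}\,\xi_1,\\
\dot y&=\nu Y, & \dot Y&=\nu[-y+a_2(\chi u+f)]-(\Gamma_2/\omega)Y+\sqrt{2\nu}\,s_h\xi_2 .
\end{aligned} \tag{S2}
$$

Without the bath terms they are also the Heisenberg equations. In that case $[x,p]=i\hbar_1$ and $[y,Y]=i\hbar_2$, and the uncertainty relation gives $\hbar_1\le2$ and $\hbar_2\le2s^2$.

Let $Z=Y+iy$ and $\mathcal T[X]=\nu\int_0^\tau e^{i\nu(\tau-\tau')}X(\tau')\,d\tau'$. Eliminating $u$ with the equation for $\dot p$ gives

$$
Z=e^{i\theta}Z(0)+a_2\mathcal T\big[bf-\chi(\dot p+\gamma\dot x)+\chi\sqrt{2\gamma}\,\xi_1\big]+\mathcal T\big[\sqrt{2/\nu}\,s_h\xi_2-(\Gamma_2/\Omega)Y\big]. \tag{S3}
$$

Every estimate below applies equally to the adjoint of Eq. (S3), and hence to $y$ and $Y$ separately.

The notation $X=O(a)$ is always uniform in $0\le\theta\le2\pi$. Classically it means $\langle|X|^n\rangle^{1/n}\le C_na$ for every $n$. In the quantum case, let $|\phi|_n=\sum_W\|W\phi\|$, where $W$ runs over all products of at most $n$ of the initial operators $x,p,y,Y$, including the identity. Then $X=O(a)$ means $|X(\tau)\psi|_n\le C_na$ for every $n$, where $\psi$ purifies the initial state. By Wick's theorem, $x(0),p(0)=O(1)$ and $y(0),Y(0)=O(s)$.

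If $X=O(a)$, then

$$
\mathcal T[X]=O(a),\qquad \mathcal T[\dot X]=O(\nu a),\qquad \mathcal T[X\xi_i]=O(\sqrt\nu\,a). \tag{S4}
$$

These follow from the triangle inequality, integration by parts and, for adapted $X$, the Burkholder–Davis–Gundy inequality, respectively.

### Note 2: Uniform Moment Bounds

**Lemma.** *Under the hypotheses of Result 1 or Result 2, $x,p,y,Y=O(1)$. The class $O(a)$ is preserved under left multiplication by polynomials in these variables with bounded coefficients, and by $\Phi'$, $\Phi''$, $(\Phi-\frac12\chi r^2)/\varepsilon$, $f/\varepsilon$ and $(f-\frac32\varepsilon r^2)/\varepsilon^2$.*

In this Note, the positive constants $c,C$ may also depend on the order $n$. Classically, the second statement follows from the first by Eq. (S1) and Hölder's inequality.

Let $S=y^2+Y^2$ and $\Lambda=1+h+S$. The bound $\Phi\ge(\chi-1)r^2/2$, with $a_1\le1/4$ when $\chi=0$, gives $h\ge p^2/2+bx^2/4-y^2/4$. Hence $\Lambda\ge1$, and $\Lambda$ is bounded above and below by constant multiples of $1+x^2+p^2+S$. Without baths,

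$$
\dot h=-\tfrac12\nu a_1\{\Phi',Y\},\qquad \dot S=\nu a_2\{\chi u+f,Y\}, \tag{S5}
$$

where $\{X,X'\}=XX'+X'X$.

*Isolated classical motion.* Equation (S5) gives $|\dot\Lambda|\le C\nu\Lambda$. Therefore $\Lambda(\tau)\le C\Lambda(0)$ for $\nu\tau\le2\pi$.

*Quantum motion.* For a smooth real potential whose derivatives of order two and higher are bounded, the Schrödinger propagator preserves Schwartz space [13]. We can therefore compute with Schwartz vectors $\phi$. The eigenvectors of a Gaussian state are of this kind, and the estimates extend to $\psi$ by summing squares.

Say that an operator has *order $m$* if it is a finite sum of terms $v(x,y)p^jY^l$ with $j+l\le m$, where $v$ and each of its derivatives is bounded by a parameter-independent multiple of $(1+|x|+|y|)^{m-j-l}$. Since $\hbar_1,\hbar_2\le2$, orders add under multiplication. An operator $X$ of order $m$ thus obeys $|X\phi|_n\le C|\phi|_{n+m}$.

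All multipliers in the Lemma have finite order, by Taylor's theorem applied to them and their derivatives. The operators $\Lambda$ and $\dot\Lambda/\nu$ have order 2, and $[\Lambda,\zeta]$ has order 1 for $\zeta\in\{x,p,y,Y\}$.

Let $W=\zeta'W'$ be a product of $n\ge1$ of the variables. Then $[\Lambda,W]$ has order $n$, and

$$
\begin{aligned}
\|\zeta W\phi\|^2&\le C\langle W\phi,\Lambda W\phi\rangle
=C\big(\langle\zeta'W\phi,W'\Lambda\phi\rangle+\langle W\phi,[\Lambda,W]\phi\rangle\big)\\
&\le C\big(|\phi|_{n+1}|\Lambda\phi|_{n-1}+|\phi|_n^2\big).
\end{aligned}
$$

Hence $|\phi|_{n+1}\le C(|\Lambda\phi|_{n-1}+|\phi|_n)$. Starting from $|\phi|_0=\|\phi\|$ and $|\phi|_1^2\le C\langle\phi,\Lambda\phi\rangle$, induction gives $|\phi|_n^2\le C\langle\phi,\Lambda^n\phi\rangle$. The norms $|\phi|_{2n}$ and $\|\Lambda^n\phi\|$ are therefore uniformly equivalent.

The Heisenberg derivative of $\Lambda^n$ is $\nu$ times an operator of order $2n$. The evolved vector $\phi_\tau$ thus satisfies

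$$
\Big|\frac{d}{d\tau}\|\Lambda^n\phi_\tau\|^2\Big|\le C\nu\|\Lambda^n\phi_\tau\|\,|\phi_\tau|_{2n}\le C\nu\|\Lambda^n\phi_\tau\|^2 .
$$

Grönwall's inequality gives $|\phi_\tau|_{2n}\le C|\phi|_{2n}$ for $|\nu\tau|\le2\pi$. Applying this forwards and backwards in time gives $|X(\tau)\phi|_{2n}\le C|\phi|_{2n+2m}$ for $X$ of order $m$, which proves the Lemma in this case.

*Langevin motion.* The drift is globally Lipschitz, so all moments are finite. We use a Lyapunov function with the standard cross term [14],

$$
V=1+h+y^2+\beta\gamma xp .
$$

For a small fixed $\beta>0$, $V$ is comparable to $1+x^2+p^2+y^2$. The generator $\mathcal G$ of Eq. (S2) gives

$$
\mathcal GV=\gamma(1-p^2)+\beta\gamma(p^2-x\partial_xh-\gamma xp)+\nu Y(2y-a_1\Phi').
$$

We have $\partial_x^2h\ge3b/4$, and $|\partial_xh|\le C|y|$ at $x=0$. Hence $x\partial_xh\ge bx^2/2-Cy^2$. Also $\nu\le\gamma\le B$, because $\delta'\le1$. For small $\beta$, Young's inequality then gives $\mathcal GV\le\gamma[-cV+C(1+S)]$.

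The quadratic variation of $V$ grows at a rate of at most $C\gamma V$. Similarly, $\mathcal GS\le C\nu(1+S+V)$, and the quadratic variation of $S$ grows at a rate of at most $C\nu S$. Itô's formula and Young's inequality give

$$
\frac{d\langle V^n\rangle}{d\tau}\le\gamma\big[-c\langle V^n\rangle+C\langle(1+S)^n\rangle\big],\qquad
\frac{d\langle(1+S)^n\rangle}{d\tau}\le C\nu\big\langle(1+S)^n+V^n\big\rangle .
$$

The first inequality bounds $\langle V^n\rangle$ by its initial value plus $C\sup_{\tau'\le\tau}\langle(1+S)^n\rangle$. Inserting this in the second and applying Grönwall's inequality bounds both moments for $\nu\tau\le2\pi$. ∎

### Note 3: Proof of Result 1

The Lemma gives $f=O(\varepsilon)$. Equations (S3) and (S4) then give $y,Y=O(s+\varepsilon+\nu)=O(\delta)$.

The differences $r^2-u^2$, $x^2-u^2$ and $bx^2+\chi a_1r^2-u^2$ all vanish at $y=0$. Each is therefore a linear function of $x$ and $y$ multiplied by $y$, and is $O(\delta)$. With Eq. (S1),

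$$
a_2bf=g\,[u^2+O(\delta)],\qquad h=\tfrac12(p^2+u^2)+O(\delta). \tag{S6}
$$

In Eq. (S5), $\{\Phi',Y\}=2\Phi'Y+i\hbar_2\Phi''=O(\delta)$, so $\dot h=O(\nu\delta)$. Integrating up to $\tau\le2\pi/\nu$,

$$
h(\tau)=h(0)+O(\delta)=E/\langle E\rangle+O(\delta).
$$

The virial $D=\frac12\{u,p\}$ obeys

$$
\dot D=p^2-u^2-a_1uf-(1-b)\nu pY=p^2-u^2+O(\delta). \tag{S7}
$$

Combining these relations gives

$$
a_2bf=g\big[E/\langle E\rangle-\tfrac12\dot D+O(\delta)\big].
$$

Insert this in Eq. (S3). By Eq. (S4), $\mathcal T[\dot D]=O(\nu)$ and $\chi a_2\mathcal T[\dot p]=O(g\chi\nu/\varepsilon)$. Since $\operatorname{Re}\mathcal T[1]=\sin\theta$,

$$
Y=Y(0)\cos\theta-y(0)\sin\theta+g\frac{E}{\langle E\rangle}\sin\theta+O(g\delta).
$$

Multiplying by $m_2\Omega\sigma$ and using $m_2\Omega\sigma g=F/\Omega$ gives Eq. (5). ∎

### Note 4: Proof of Result 2

The noise and probe-friction terms of Eq. (S3) are $O(\chi\sqrt\nu)$, $O(s_h)$ and $O(g)$. Since $2\chi\sqrt\nu\le\varepsilon+\chi\nu/\varepsilon$, we again have $y,Y=O(\delta')$. Equation (S6) therefore holds with $\delta'$, and the probe-friction term improves to $O(g\delta')$.

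With the bath, $\dot h=\gamma(1-p^2)+\sqrt{2\gamma}\,p\xi_1-\nu a_1\Phi'Y$. Equation (S7) gains the terms $-\gamma up+\sqrt{2\gamma}\,u\xi_1$, where $up=\frac{d}{d\tau}(u^2/2)+O(\nu)$. Solving for $p^2$ and $u^2$,

$$
\begin{aligned}
p^2&=1-\dot h/\gamma+\sqrt{2/\gamma}\,p\,\xi_1+O(\delta'),\\
u^2&=1-\frac{d}{d\tau}\Big(\frac h\gamma+D+\frac{\gamma u^2}{2}\Big)+\sqrt{2/\gamma}\,(p+\gamma u)\,\xi_1+O(\delta').
\end{aligned} \tag{S8}
$$

Under $\mathcal T$, the total derivative contributes $O(\nu/\gamma)$. At $\tau_*=\pi/2\nu$, Eq. (S3) becomes

$$
Y(\tau_*)=g-y(0)+I_1+I_2+O(g\delta'), \tag{S9}
$$

with the Itô integrals

$$
I_1=\nu\int_0^{\tau_*}\sin(\nu\tau)\,[\alpha+\alpha'(p+\gamma u)]\,\xi_1\,d\tau,\qquad
I_2=\sqrt{2\nu}\,s_h\int_0^{\tau_*}\sin(\nu\tau)\,\xi_2\,d\tau ,
$$

where $\alpha=\chi a_2\sqrt{2\gamma}$ and $\alpha'=g\sqrt{2/\gamma}$. The variables $y(0)$, $I_1$ and $I_2$ have zero mean and are mutually uncorrelated. This proves the statement about the mean. Also $\operatorname{Var}y(0)=s^2$ and $\operatorname{Var}I_2=\pi s_h^2/2$.

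For $I_1$, define the weighted average $\overline X=\nu\int_0^{\tau_*}\sin^2(\nu\tau)\langle X\rangle\,d\tau$, so that $\overline1=\pi/4$. Noise terms average to zero, and the derivative of an $O(1)$ quantity averages to $O(\nu)$. Equation (S8) then shows that $\overline{p^2}$ and $\overline{u^2}$ both equal $\pi/4+O(\delta')$. The equations for $\dot x$, $\dot p$ and $\frac{d}{d\tau}u^2$ show that $\overline p$, $\overline u$ and $\overline{up}$ are $O(\delta')$.

Using the Itô isometry, $2\alpha\alpha'\le\alpha^2+\alpha'^2$ and $a_2/g=2/(3b\varepsilon)$,

$$
\operatorname{Var}I_1=\frac{\pi\nu}{4}\big[\alpha^2+\alpha'^2(1+\gamma^2)\big][1+O(\delta')]
=g^2\,\frac{\pi\nu}{2}\Big(\frac1\gamma+\ell^2\gamma\Big)[1+O(\delta')].
$$

The three variances sum to $g^2\eta^2[1+O(\delta')]$, with $\eta$ given by Eq. (11). The remainder in Eq. (S9) changes the standard deviation by at most $Cg\delta'$. Dividing by the mean completes the proof. ∎

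### Note 5: Sharp Bounds for Gaussian Noise

Let $Q=(z_1,p_1)A(z_1,p_1)^T$ with $A$ real and symmetric, and suppose $\langle Q\rangle\ne0$. In a zero-mean Gaussian state the two-point matrix is $\Sigma+i\hbar J/2$, where $J$ is the symplectic unit. Wick's theorem and $\operatorname{tr}[(AJ)^2]=-2\det A$ give

$$
\langle Q\rangle=\operatorname{tr}(A\Sigma),\qquad \operatorname{Var}Q=2\operatorname{tr}[(A\Sigma)^2]-\hbar^2\det A .
$$

For $2\times2$ matrices $\operatorname{tr}(M^2)=(\operatorname{tr}M)^2-2\det M$. Hence

$$
\frac{\operatorname{Var}Q}{\langle Q\rangle^2}=2-(1+\mathcal P^2)\lambda_A,\qquad \lambda_A=\frac{4\det(A\Sigma)}{[\operatorname{tr}(A\Sigma)]^2}.
$$

The eigenvalues of $A\Sigma$ are those of the symmetric matrix $\Sigma^{1/2}A\Sigma^{1/2}$, so they are real. Thus $\lambda_A\le1$, with equality exactly when $A\Sigma$ is a multiple of the identity. If $A\ge0$, then also $\lambda_A\ge0$.

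The choice $Q=E$ has $\det A=\omega^2/4$ and gives Eqs. (7)–(9) and (14). A weighted integral of $z_1(t)^2$ along any undriven linear evolution is also such a quadratic form, so it obeys the same upper bounds. ∎
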